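\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\begin{frontmatter}
\title{Nearly perfect large sets of Steiner systems with growing block size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general form of Sylvester's problem asks for a partition of all $k$-subsets of an $n$-set into Steiner systems $S(t,k,n)$. A partition into partial Steiner systems needs at least $\binom{n-t}{k-t}$ parts, and this bound is well understood when $k$ is fixed. When $k$ grows with $n$, the general construction of Graham and Sloane misses it by a factor of about $(k-t)!$.

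We prove that $(1+o(1))\binom{n-t}{k-t}$ parts suffice, uniformly for all $t<k\leq n^{c/\log\log n}$. If $t$ is at least a fixed proportion of $k$, the parts can also be made nearly resolvable, as in Sylvester's original question. The range extends to a fixed power of $n$ when $t\leq k^{1-\delta}$, and in the resolvable problem when $t=k-1$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $1\leq t<k\leq n$. A \emph{$t$-packing} on an $n$-set $X$ is a family of $k$-subsets of $X$, called \emph{blocks}, no two of which have $t$ points in common. It has at most $\binom nt/\binom kt$ blocks, and in the case of equality it is a \emph{Steiner system} $S(t,k,n)$. A $1$-packing is a \emph{partial parallel class}, and it is a \emph{parallel class} if it covers $X$. A Steiner system that splits into parallel classes is \emph{resolvable}.

Write $\chi(n,k,t)$ for the least number of $t$-packings into which the family of all $k$-subsets of $X$ can be partitioned. This is the chromatic number of the $(k-t)$-th power of the Johnson graph $J(n,k)$; see \cite{EB} for the case $t=k-1$. The blocks through a given $t$-set lie in different packings, so
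\begin{equation}\label{eqn:lower}
\chi(n,k,t)\geq\binom{n-t}{k-t}.
\end{equation}
Equality means that all the parts are Steiner systems, and the partition is then called a \emph{large set}. A large set of resolvable systems $S(2,3,v)$ is a large set of Kirkman triple systems, or LKTS($v$).

Sylvester asked for an LKTS(15) in 1850, and Denniston \cite{Den} found one in 1974. Lu \cite{Lu} and Teirlinck \cite{Tei} settled the problem for triple systems without the resolvability condition. Among the many later constructions of LKTS are those of Wang and Shi \cite{WS}, who passed from order $q+2$ to order $q^d+2$ by working in a vector space over $\Fq$, and of Wang \cite{Wang}. A solution for all orders has recently been announced \cite{WZC}. For general block size, R\"odl \cite{Rod} proved the existence of nearly perfect packings, Pippenger and Spencer \cite{PS} strengthened this to partitions, and Keevash \cite{Kee} obtained exact large sets. We collect the results closest to ours.

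\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{\cite{PS}} If $k$ is fixed, then $\chi(n,k,t)=(1+o(1))\binom{n-t}{k-t}$.
\item \textup{\cite{Kee}} If $k$ is fixed, $n$ is large and $n\equiv k\pmod{\operatorname{lcm}(1,\ldots,k)}$, then the $k$-sets can be partitioned into systems $S(k-1,k,n)$, each of these into systems $S(k-2,k,n)$, and so on down to parallel classes.
\item \textup{\cite{GS}} For all parameters and every prime power $q\geq n$ we have $\chi(n,k,t)\leq q^{k-t}$. Also $\chi(n,k,k-1)\leq n$.
\end{enumerate}
\end{theorem}

Much less is known when $k$ grows with $n$. The third statement loses a factor of about $(k-t)!$. The first two rest on the nibble method, applied to a hypergraph with edges of size $\binom kt$, and that method needs the edge size to be at most about the logarithm of the degree \cite{ABKV}. For $t$ near $k/2$ this confines $k$ to the order of $\log\log n$. Single packings with growing $k$ were studied by Kuzjurin \cite{Kuz1,Kuz2}, and single systems $S(t,t+1,n)$ with $n$ exponential in $t$ are constructed in \cite{Cui}. In this paper we show that (\ref{eqn:lower}) is asymptotically attained, for all strengths $t$, when $k$ is almost as large as a power of $n$.

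\section{Main results}
Throughout, $0<\eps\leq1/2$, logarithms are natural, and $C$ denotes a sufficiently large absolute constant, not always the same. Our main theorem is the following.

\begin{theorem}\label{thm:main}
If $1\leq t<k$ and $n\geq (k/\eps)^{C(\log\log(k-t+2)+\eps^{-8})}$, then
\[
\chi(n,k,t)\leq(1+\eps)\binom{n-t}{k-t}.
\]
\end{theorem}

In such a partition, all but a fraction $\sqrt\eps$ of the parts cover at least a fraction $1-\sqrt\eps$ of the $t$-sets. Taking $\eps=(\log\log n)^{-1/8}$ in the first case below, and letting $\eps$ tend to zero slowly in the second, we obtain:

\begin{cor}
There is an absolute constant $c>0$ such that $\chi(n,k,t)=(1+o(1))\binom{n-t}{k-t}$ as $n\to\infty$, uniformly for $1\leq t<k\leq n^{c/\log\log n}$. The same holds when $k-t$ is bounded and $k=n^{o(1)}$.
\end{cor}

The next theorem treats two strengths at once.

\begin{theorem}\label{thm:nested}
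Let $1\leq s<t<k$ and $B=(k-s)/(t-s)$, and suppose that $n\geq (k/\eps)^{CB(\log\log(k+2)+\eps^{-8})}$. Then the $k$-subsets of an $n$-set can be partitioned into at most $(1+\eps)\binom{n-t}{k-t}$ $t$-packings, in such a way that these split further into a total of at most $(1+\eps)\binom{n-s}{k-s}$ $s$-packings.
\end{theorem}

For $s=1$ and $t\geq\beta k$ we have $B\leq2/\beta$. So the problem of large sets of \emph{resolvable} systems has an asymptotic solution for $k\leq n^{c(\beta)/\log\log n}$. Finally, there are two results in which $k$ may be a fixed power of $n$.

\begin{theorem}\label{thm:poly}
For each $0<\delta<1$ there is $c(\delta)>0$ such that the following hold for $1\leq t<k\leq n^{c(\delta)}$.
\begin{enumerate}
\item If $t\leq k^{1-\delta}$, then $\chi(n,k,t)=(1+o(1))\binom{n-t}{k-t}$, uniformly as $n\to\infty$.
\item For every $t$ we have $\chi(n,k,t)\leq C(k-t)^{\delta}\binom{n-t}{k-t}$.
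\end{enumerate}
\end{theorem}

The construction has two stages. We first build one nearly perfect packing by repeatedly truncating transversal designs. We then show that one packing on $\Fq^2$ yields a partition of \emph{all} $k$-subsets of $\Fq^5$ with almost the same efficiency. In this stage each $k$-set uses its own coordinate sums to choose a projection onto $\Fq^2$. If the projection identifies two of its points, then one of the sums can be recovered from the other data, and so the exceptional sets need very few additional parts.

Several ingredients have precedents. Restricting an algebraic design to a subset of its points was used for coverings in \cite{GKPS}. Lemma \ref{lem:relabel} is the standard relation between fractional colourings and lexicographic products \cite{SU}. Sorting blocks by their sums appears in \cite{GS}, and in \cite{WS} it is combined with a separate treatment of degenerate blocks.

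\section{The Construction}
Put $r=k-t$ and $(x)_u=x(x-1)\cdots(x-u+1)$. By Ingham's theorem \cite{Ing}, there is an absolute constant $x_0$ such that $[x,x+x^{2/3}]$ contains a prime for every $x\geq x_0$.

We begin with a single packing. Fix a positive integer $y$. For $K\geq t$ and $\ell\geq0$, take $K$ disjoint groups of $y^\ell$ points each, and call a set \emph{transversal} if it meets every group at most once. Let $e_\ell(K)$ be the largest fraction of the transversal $t$-sets that can be covered by a $t$-packing of transversal $k$-sets.

\begin{lemma}\label{lem:thin}
If $t\leq K\leq y\leq q$ and $q$ is prime, then
\[
e_{\ell+1}(K)\geq\mathbb{E}\,e_\ell\bigl(t+\Bin(K-t,\,y/q)\bigr).
\]
\end{lemma}
\begin{proof}
Choose $I,Y\subseteq\Fq$ with $|I|=K$ and $|Y|=y$, and a set $Z$ of size $y^\ell$. The groups will be $\{i\}\times Y\times Z$ for $i\in I$. Choose $(v_i)_{i\in I}\in\Fq^I$ uniformly at random. For each polynomial $f$ over $\Fq$ of degree less than $t$, let
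\[
I_f=\{i\in I: f(i)+v_i\in Y\}.
\]
If $|I_f|\geq t$, place an optimal packing on the groups $\{i\}\times\{f(i)+v_i\}\times Z$, $i\in I_f$. Distinct polynomials agree in fewer than $t$ places, so the union of these packings is a $t$-packing.

Let $b$ be a $t$-subset of $I\times Y$ with distinct first coordinates. There is exactly one polynomial $f_b$ for which $b$ lies on the graph of $i\mapsto f_b(i)+v_i$, and a given $f$ equals $f_b$ for $\binom{|I_f|}{t}$ sets $b$. The packing placed for $f$ covers $e_\ell(|I_f|)\binom{|I_f|}{t}|Z|^t$ transversal $t$-sets. Hence the fraction covered by the union is the average of $e_\ell(|I_{f_b}|)$ over all $b$.

For fixed $b$, the polynomial $f_b$ depends only on the $t$ values $v_i$ at the first coordinates of $b$. The other $K-t$ values are independent of these, so $|I_{f_b}|-t$ has distribution $\Bin(K-t,y/q)$. Some choice of $(v_i)$ achieves at least the expected fraction.
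\end{proof}

The prime $q$ may be chosen afresh for every $K$ and $\ell$, which leads to a one-player game. A position is an integer $N\geq0$, and its \emph{excess} is $N-r$. In each round the player chooses $p\in(0,1]$, and $N$ is replaced by a sample of $\Bin(N,p)$. Choosing $p=1$ leaves the position unchanged. At the end the player receives
\[
v_0(N)=\binom kt\Big/\binom{t+N}{t}\quad\text{if }N\geq r,\qquad v_0(N)=0\quad\text{if }N<r.
\]
Define $v_{\ell+1}(N)=\sup_p\mathbb{E}\,v_\ell(\Bin(N,p))$ and $v(L)=\inf_{N\geq r}v_L(N)$. We write $\log^+x=\log\max(1,x)$.

\begin{lemma}\label{lem:game}
Let $U\geq2^{12}$.
\begin{enumerate}
\item From any $N\geq r$, the excess can be brought into $[0,U]$ with probability at least $1-4U^{-1/3}$ in at most $2+4\log^+(\log r/\log U)$ rounds.
\item From excess in $[0,U]$, excess $0$ can be reached with probability at least $1-2\eps$ in $\lceil 2U^2/\eps^2\rceil$ rounds.
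\item From excess $j\geq1$, excess $0$ can be reached in one round with probability at least $e^{-h}h^h/h!\geq1/(e\sqrt h)$, where $h$ is either of $r$ and $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $u\geq2^{12}$, $N\geq r$ and $\min(r,N-r)\leq u$. Choose $p=\min(1,(r+u^{2/3})/N)$. If $p=1$, the excess is already at most $u^{2/3}$. Otherwise the new position has mean $r+u^{2/3}$ and variance
\[
Np(1-p)\leq\min(r+u^{2/3},\,N-r)\leq2u.
\]
By Chebyshev's inequality, with probability at least $1-2u^{-1/3}$ the new excess lies in $[0,2u^{2/3}]\subseteq[0,u^{3/4}]$.

Let $u_i=U^{(4/3)^i}$, and let $h\geq0$ be least with $u_h\geq r$. Play this move with $u=u_h,u_{h-1},\ldots,u_0$ in turn. This takes $h+1\leq2+4\log^+(\log r/\log U)$ rounds. The terms $u_i^{-1/3}$ decrease at least by a factor $2$ as $i$ increases, so the probability of a failure is at most $4U^{-1/3}$.

(2) Put $\theta=\eps/U$. While the excess is positive, choose $p=1-\theta/N$. The position falls by exactly one with probability at least $\theta(1-\theta)\geq\theta/2$, and by more than one with probability at most $\theta^2/2$. Thus each fall exceeds one with conditional probability at most $\theta$. There are at most $U$ falls, so the excess jumps below $0$ with probability at most $U\theta=\eps$. The expected number of rounds with positive excess is at most $2U/\theta$. By Markov's inequality, this number exceeds $2U^2/\eps^2$ with probability at most $\eps$.

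(3) Choose $p=r/N$. The probability of reaching $r$ is $a_N/(a_ra_j)$, where $a_i=i!\,e^i/i^i$. The sequence $a_i$ is increasing, and $a_i\leq e\sqrt i$.
\end{proof}

\begin{cor}\label{cor:packing}
Let $L\geq1$ and $0<v\leq v(L)$. For every $m\geq(Lk/(\eps v))^{CL}$ there is a $t$-packing on $m$ points with at least $(1-\eps)^3v\,m^t/(k)_t$ blocks.
\end{cor}
\begin{proof}
Let $M=\lceil k^2/\eps\rceil$ and $y=\lfloor(m/M)^{1/L}\rfloor$. The hypothesis gives $y\geq x_0$ and $y\geq(LM/(\eps v))^3$. For any $p\in(0,1]$, Ingham's theorem with $x=y/p$ supplies a prime $q\geq y$ with $|y/q-p|\leq y^{-1/3}$. For $N\leq M$, the total variation distance between $\Bin(N,p)$ and $\Bin(N,y/q)$ is then at most $My^{-1/3}$.

A single block shows that $e_0(t+N)\geq v_0(N)$. By Lemma \ref{lem:thin} and induction,
\[
e_\ell(t+N)\geq v_\ell(N)-\ell My^{-1/3}\qquad(0\leq N\leq M-t).
\]
Therefore $e_L(M)\geq(1-\eps)v$, and there is a packing on $My^L\leq m$ points with at least $(1-\eps)v\,(M)_t\,y^{Lt}/(k)_t$ blocks. It remains to note that $(M)_t\geq(1-\eps)M^t$ and $(My^L)^t\geq(1-Lt/y)m^t\geq(1-\eps)m^t$.
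\end{proof}

We now pass from one packing to a partition, in a form that also covers Theorem \ref{thm:nested}. A \emph{$u$-colouring} of a family of $k$-sets is a map whose colour classes are $u$-packings. Let $T$ be a nonempty subset of $\{1,\ldots,k-1\}$. A \emph{$T$-system} on $X$ consists of a nonempty family $\F$ of $k$-subsets of $X$ and $u$-colourings $c_u$ of $\F$, for $u\in T$, such that $c_u(A)$ determines $c_{u'}(A)$ whenever $u<u'$. We write $|c_u|$ for the number of colours used. The system is \emph{complete} if $\F$ contains every $k$-subset of $X$. It has \emph{efficiency at least $\eta$} if
\[
\frac{|\F|}{|c_u|}\geq\eta\,\frac{|X|^u}{(k)_u}\qquad\text{for all }u\in T.
\]
For example, the packing of Corollary \ref{cor:packing}, with a single colour, is a $\{t\}$-system of efficiency at least $(1-\eps)^3v$.

\begin{lemma}\label{lem:relabel}
Suppose that $\Omega$ carries a $T$-system of efficiency at least $\eta$, and let $W$ be a set with $\eps^2|W|\geq4k\log|\Omega|$. Then there are maps $d_u$, $u\in T$, defined on the pairs $(S,\sigma)$ with $S\in\binom{\Omega}{k}$ and $\sigma\in W$, such that:
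\begin{enumerate}
\item if $d_u(S,\sigma)=d_u(S',\sigma')$ and $|S\cap S'|\geq u$, then $S=S'$ and $\sigma=\sigma'$;
\item $d_u$ determines $d_{u'}$ for $u<u'$;
\item $d_u$ takes at most $(1+2\eps)\eta^{-1}|W|\,|\Omega|^{k-u}/(k-u)!$ values.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\F,(c_u))$ be the system, $\rho=|\F|/\binom{|\Omega|}{k}$ and $w=|W|$. Take $h=\lceil(1+\eps)w/\rho\rceil\leq(1+2\eps)w/\rho$ independent random permutations $\pi_1,\ldots,\pi_h$ of $\Omega$. For a fixed $k$-set $S$, the number of $i$ with $\pi_i(S)\in\F$ is binomial with mean at least $(1+\eps)w$. By Chernoff's bound, it is less than $w$ with probability at most $\exp(-\eps^2w/4)\leq|\Omega|^{-k}$. So we can fix the permutations in such a way that this number is at least $w$ for every $S$.

For each $S$, choose an injection $\sigma\mapsto i(S,\sigma)$ from $W$ into $\{i:\pi_i(S)\in\F\}$, and set
\[
d_u(S,\sigma)=\bigl(i,\,c_u(\pi_i(S))\bigr),\qquad i=i(S,\sigma).
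\]
In (1), the colouring $c_u$ gives $S=S'$, and injectivity then gives $\sigma=\sigma'$. Property (2) is inherited from the $c_u$. Finally,
\[
h|c_u|\leq(1+2\eps)\,w\binom{|\Omega|}{k}\frac{(k)_u}{\eta|\Omega|^u},
\]
which implies (3).
\end{proof}

Let $q>k$ be prime, and let $V=\Fq^5$, with coordinate functions $x_1,x_2,z_1,z_2,z_3$. Fix linear orders on $\Fq$ and on $\Fq^2$. A \emph{chart} is a linear map $\varphi:V\to\Fq^2$ such that $(\varphi,z_1,z_2,z_3)$ is a bijection of $V$ onto $\Fq^5$. It \emph{separates} a $k$-set $A$ if it is injective on $A$. In that case we list $A=\{a_1,\ldots,a_k\}$ in increasing order of $\varphi(a_i)$, and define
\begin{equation}\label{eqn:syn}
\sigma_{h,j}(A)=\sum_{i=1}^k z_h(a_i)\,i^{\,j}\in\Fq\qquad(h=1,2,3,\ \ j\geq0).
\end{equation}
The sum $\sigma_{h,0}(A)$ does not depend on the chart, and we use this notation for every $k$-set $A$.

\begin{lemma}\label{lem:syn}
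Suppose that $\varphi$ separates $A$ and $A'$, that $\varphi(A)=\varphi(A')$, and that $|A\cap A'|\geq u$. If $\sigma_{h,j}(A)=\sigma_{h,j}(A')$ for $0\leq j<k-u$, then $z_h(a_i)=z_h(a'_i)$ for all $i$.
\end{lemma}
\begin{proof}
A common point of $A$ and $A'$ has the same index in both lists. So the vector $(z_h(a_i)-z_h(a'_i))_i$ has at most $k-u$ nonzero entries. It satisfies $k-u$ Vandermonde equations, and therefore vanishes.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $q\geq(10k/\eps)^4$ be prime. If there is a $T$-system of efficiency at least $\eta$ on $q^2$ points, then there is a complete $T$-system on $q^5$ points with
\[
|c_u|\leq(1+\eps)^3\,\eta^{-1}\frac{q^{5(k-u)}}{(k-u)!}\qquad(u\in T).
\]
\end{theorem}
\begin{proof}
Let $t=\max T$ and $r=k-t$. Since $\eps^2q\geq8k\log q$, Lemma \ref{lem:relabel} applies to $\Omega=\Fq^2$ with $W=\Fq^{3r-2}$ and with $W=\Fq^{3r-1}$. Call the resulting maps $d_u$ and $d'_u$ respectively. Put
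\[
Q_u=(1+2\eps)\eta^{-1}q^{5(k-u)}/(k-u)!.
\]
Once a separating chart has been assigned to a set $A$, we let $\tau_u(A)\in\Fq^{3(t-u)}$ be the list of all $\sigma_{h,j}(A)$ with $r\leq j<k-u$. This list is empty for $u=t$, and it determines $\tau_{u'}(A)$ for $u'>u$.

For a $k$-set $A\subset V$, let $\alpha=\sigma_{1,0}(A)$ and $\beta=\sigma_{2,0}(A)$, and consider the chart
\begin{equation}\label{eqn:chart}
\varphi=(x_1+\beta z_1+\beta^2z_3,\ \ x_2+\alpha z_2).
\end{equation}
If $\varphi$ does not separate $A$, choose distinct $a,a'\in A$ with $\varphi(a)=\varphi(a')$, and put $\Delta=a-a'$. As $\varphi$ is a chart, some $z_h(\Delta)$ is nonzero. We distinguish three cases, and use disjoint sets of colours for them.

\begin{enumerate}
\item \emph{The chart $\varphi$ separates $A$.} Compute (\ref{eqn:syn}) in this chart. Let $\sigma\in\Fq^{3r-2}$ list the $\sigma_{h,j}(A)$ with $j<r$, other than $\alpha$ and $\beta$. Define
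\[
c_u(A)=\bigl(\alpha,\ \beta,\ d_u(\varphi(A),\sigma),\ \tau_u(A)\bigr).
\]
Suppose that $c_u(A)=c_u(A')$ and $|A\cap A'|\geq u$. The two sets have the same chart, and $|\varphi(A)\cap\varphi(A')|\geq u$. By Lemma \ref{lem:relabel} they have the same image under $\varphi$ and the same $\sigma$. Hence all their sums $\sigma_{h,j}$ with $j<k-u$ agree, and Lemma \ref{lem:syn} gives $A=A'$. The number of colours is at most
\[
q^2\cdot(1+2\eps)\eta^{-1}q^{3r-2}\,\frac{q^{2(k-u)}}{(k-u)!}\cdot q^{3(t-u)}=Q_u.
\]

\item \emph{The chart $\varphi$ does not separate $A$, and $(z_1(\Delta),z_3(\Delta))\neq(0,0)$.} By (\ref{eqn:chart}), $\beta$ is a root of the nonzero polynomial
\begin{equation}\label{eqn:root}
x_1(\Delta)+z_1(\Delta)Y+z_3(\Delta)Y^2.
\end{equation}
Let $\nu\in\{1,2\}$ be the position of $\beta$ in the ordered list of its roots. We change to a chart of the form
\[
\psi_\xi=(x_1,\ \ x_2+\xi z_1+\xi^2z_2+\xi^3z_3).
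\]
A nonzero vector lies in the kernel of $\psi_\xi$ for at most three values of $\xi$. Since $3\binom k2<2k^2<q$, we can choose $\xi\in\{1,\ldots,2k^2\}$ so that $\psi_\xi$ separates $A$. Compute (\ref{eqn:syn}) in this chart, and let $i,i'$ be the indices of $a,a'$. Let $\sigma\in\Fq^{3r-1}$ list the $\sigma_{h,j}(A)$ with $j<r$, other than $\beta$. Define
\[
c_u(A)=\bigl(\xi,\ i,\ i',\ \nu,\ d'_u(\psi_\xi(A),\sigma),\ \tau_u(A)\bigr).
\]
Note that $\beta$ is not recorded.

Suppose that $c_u(A)=c_u(A')$ and $|A\cap A'|\geq u$. As before, $\psi_\xi(A)=\psi_\xi(A')$ and the two sets have the same $\sigma$. Points of $A$ and $A'$ with equal indices have the same $x_1$, because $x_1$ is a component of $\psi_\xi$. They have the same $z_1$ and $z_3$ by Lemma \ref{lem:syn}. So $A$ and $A'$ give the same polynomial (\ref{eqn:root}), and $\nu$ shows that they have the same $\beta$. Now Lemma \ref{lem:syn} applies to $z_2$ as well, and $A=A'$. The number of colours is at most $4k^4Q_u/q$.

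\item \emph{The chart $\varphi$ does not separate $A$, and $z_1(\Delta)=z_3(\Delta)=0$.} Then $z_2(\Delta)\neq0$, and (\ref{eqn:chart}) gives $\alpha=-x_2(\Delta)/z_2(\Delta)$. We proceed as in the second case, using the charts
\[
(x_2,\ \ x_1+\xi z_1+\xi^2z_2+\xi^3z_3)
\]
and omitting $\alpha$ instead of $\beta$ from $\sigma$. No index $\nu$ is needed. If two sets have the same colour and $u$ common points, then their points agree in $x_2$, $z_2$ and $z_3$. Hence they have the same $\alpha$, their points agree in $z_1$, and the sets are equal. The number of colours is at most $2k^4Q_u/q$.
\end{enumerate}

All choices made for $A$ are independent of $u$, so $c_u$ determines $c_{u'}$ for $u<u'$. In total, $|c_u|\leq(1+6k^4/q)Q_u\leq(1+\eps)Q_u$, and $1+2\eps\leq(1+\eps)^2$.
\end{proof}

\begin{cor}\label{cor:transfer}
Suppose that for every $m\geq m_0$ there is a $T$-system of efficiency at least $\eta$ on $m$ points, where $m_0\geq1$. Then for every $n\geq m_0^3(k/\eps)^C$ there is a complete $T$-system on $n$ points with
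\[
|c_u|\leq(1+\eps)^5\,\eta^{-1}\binom{n-u}{k-u}\qquad(u\in T).
\]
\end{cor}
\begin{proof}
Let $x=n^{1/5}$, and choose a prime $q\in[x,x+x^{2/3}]$. Then $q^2\geq m_0$ and $q\geq(10k/\eps)^4$. Apply Theorem \ref{thm:transfer} and restrict the colourings to the subsets of any $n$ points. Both $(q^5/n)^k$ and $(n/(n-k))^k$ are at most $1+\eps$, and $\binom{n-u}{k-u}\geq(n-k)^{k-u}/(k-u)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps\leq1/6$. Take $U=(16/\eps)^3$. Since $v_0(r)=1$, parts (1) and (2) of Lemma \ref{lem:game} give $v(L)\geq1-3\eps\geq1/2$ for some $L=O(\log\log(r+2)+\eps^{-8})$. Here $Lk/\eps\leq(k/\eps)^{O(1)}$. Corollaries \ref{cor:packing} and \ref{cor:transfer}, with $T=\{t\}$, show that for $n\geq(k/\eps)^{CL}$,
\[
\chi(n,k,t)\leq\frac{(1+\eps)^5}{(1-\eps)^3(1-3\eps)}\binom{n-t}{k-t}.
\]
Dividing $\eps$ by an absolute constant changes only the value of $C$.
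\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
(1) Fix $\eps\leq1/6$. If $k^{\delta/2}<(16/\eps)^3$, then $k$ is bounded and Theorem \ref{thm:main} applies for large $n$. Otherwise take $U=k^{\delta/2}$. Lemma \ref{lem:game}(1) brings the excess into $[0,U]$ with probability at least $1-\eps$ in $L\leq2+4\log(2/\delta)$ rounds. At excess $j\in[0,U]$ the payoff is
\[
v_0(r+j)=\prod_{i=1}^j\frac{r+i}{k+i}\geq1-\frac{Ut}{k}\geq1-k^{-\delta/2}\geq1-\eps.
\]
Thus $v(L)\geq1-2\eps$. Corollaries \ref{cor:packing} and \ref{cor:transfer} give $\chi(n,k,t)\leq(1+O(\eps))\binom{n-t}{k-t}$ for $n\geq(k/\eps)^{C(\delta)}$. The exponent does not depend on $\eps$, so any $c(\delta)<1/C(\delta)$ will do.

(2) Take $U=\max(2^{12},r^{2\delta})$. Parts (1) and (3) of Lemma \ref{lem:game} give
\[
v(L)\geq\frac34\cdot\frac{1}{e\sqrt U}\geq\frac{1}{240\,r^\delta}
\]
for some $L\leq3+4\log^+(1/(2\delta))$. Apply the same two corollaries with $\eps=1/2$. They require only $n\geq k^{C(\delta)}$.
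\end{proof}

For Theorem \ref{thm:nested} we need an efficient $\{s,t\}$-system. We obtain it from two unrelated colourings of a smaller set, by adding one of them to the middle coefficients of an interpolating polynomial.

\begin{lemma}\label{lem:nested}
Let $1\leq s<t<k$ and $D=\lceil r/(t-s)\rceil+1$. Suppose that
\[
\chi(M,k,u)\leq(1+\eps)\frac{M^{k-u}}{(k-u)!}\qquad\text{for }u\in\{s,t\}\text{ and all }M\geq M_0,
\]
where $M_0\geq k$. Then for every $m\geq(M_0(k/\eps)^C)^{D+1}$ there is an $\{s,t\}$-system of efficiency at least $(1-\eps)^4$ on $m$ points.
\end{lemma}
\begin{proof}
Let $x=m^{1/(D+1)}$, choose a prime $q\in[x,x+x^{2/3}]$, and put $M=\lfloor m/q^D\rfloor$ and $m'=Mq^D$. As $D<k$, the hypothesis gives $q^D\leq2x^D$. It follows that
\[
\max(M_0,k^2/\eps)\leq M\leq q,\qquad (m'/m)^k\geq(1-2/x)^k\geq1-\eps.
\]
It therefore suffices to obtain efficiency at least $(1-\eps)^3$ on $m'$ points, and then to add isolated points.

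Take $\Omega\subseteq\Fq$ with $|\Omega|=M$. For $u\in\{s,t\}$, let $b_u$ be a $u$-colouring of all $k$-subsets of $\Omega$ with colours $0,\ldots,N_u-1$, where $N_u=\chi(M,k,u)$. Let $\F$ be the family of $k$-subsets of $\Omega\times\Fq^D$ with distinct first coordinates. Its members correspond bijectively to the pairs $(S,f)$, where $S\in\binom\Omega k$ and $f$ is a $D$-tuple of polynomials of degree less than $k$: the member is the graph of $f$ on $S$.

Write $f=f_0+f_1+f_2$, where the three parts contain the terms of degree in $[0,s)$, $[s,t)$ and $[t,k)$ respectively. There are $R=q^{D(t-s)}\geq q^{r+1}$ possible middle parts. Number them from $0$ to $R-1$, and let $w(f)$ be the number of $f_1$. Let $R'$ be the least multiple of $N_t$ with $R'\geq R$. Since $N_t\leq2q^r$, we have $R'\leq(1+2/q)R\leq(1+\eps)R$. Define
\begin{align}
c_t(S,f)&=\bigl(f_2,\ (w(f)+b_t(S))\bmod N_t\bigr),\label{eqn:ct}\\
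c_s(S,f)&=\bigl(b_s(S),\ f_2,\ (w(f)+b_t(S))\bmod R'\bigr).\label{eqn:cs}
\end{align}
Then $c_s$ determines $c_t$. Consider two members $(S,f)$ and $(S',f')$ of $\F$.

\begin{enumerate}
\item Suppose that they have $t$ common points and the same colour under $c_t$. Then $f-f'$ has degree less than $t$ and vanishes in $t$ places, so $f=f'$. Hence $b_t(S)=b_t(S')$, and $|S\cap S'|\geq t$ gives $S=S'$.
\item Suppose that they have $s$ common points and the same colour under $c_s$. The first entry of (\ref{eqn:cs}) gives $S=S'$, and the last entry then gives $f_1=f'_1$. So $f-f'$ has degree less than $s$ and vanishes in $s$ places, and $f=f'$.
\end{enumerate}

Thus we have an $\{s,t\}$-system. Moreover $|c_t|\leq q^{Dr}N_t$ and $|c_s|\leq N_sq^{Dr}R'$, so $|c_u|\leq(1+\eps)^2(m')^{k-u}/(k-u)!$ for both values of $u$. On the other hand, $|\F|=\binom Mkq^{Dk}\geq(1-\eps)(m')^k/k!$. The efficiency is therefore at least $(1-\eps)(1+\eps)^{-2}\geq(1-\eps)^3$.
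\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nested}]
By Theorem \ref{thm:main}, the hypothesis of Lemma \ref{lem:nested} holds with $M_0=(k/\eps)^{C(\log\log(k+2)+\eps^{-8})}$. We have $D+1\leq3B$. Apply Corollary \ref{cor:transfer} with $T=\{s,t\}$ and $\eta=(1-\eps)^4$, and divide $\eps$ by an absolute constant.
\end{proof}

\begin{rem}
Our partitions are asymptotically optimal, but they are not exact large sets. The range of $k$ in Theorem \ref{thm:main} cannot extend beyond a power of $n$. Indeed, if $k^2\geq2n$, then a $2$-packing has at most $2n/k$ blocks by Johnson's bound \cite{Joh}. So $\chi(n,k,2)/\binom{n-2}{k-2}\to\infty$ when $\sqrt{2n}\leq k=o(n)$. We do not know whether the term $\log\log(k-t+2)$ can be removed. It enters only through Lemma \ref{lem:game}(1): Corollary \ref{cor:transfer} costs only a fixed power, so nearly perfect packings of polynomial order would give nearly perfect large sets of polynomial order.
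\end{rem}

\section{Example: the cases $k-t=1$ and $k-t=10$}

We first take $t=k-1\geq2$ and $s=1$, the family that contains Sylvester's question for triples. Here both colourings required by Lemma \ref{lem:nested} are classical. For $b_t$ we number the points of $\Omega$ and take the sum of a $k$-set modulo $M$, as in \cite{GS}. For $b_1$ we use Baranyai's theorem \cite{Bar}, which states that
\[
\chi(M,k,1)=\left\lceil\binom Mk\Big/\lfloor M/k\rfloor\right\rceil.
\]
The hypothesis of the lemma then holds with $M_0=4k/\eps$, and $D=2$.

A block of $\F$ is the graph on $S$ of a pair of polynomials. By (\ref{eqn:ct}), its $(k-1)$-colour consists of their two coefficients of degree $k-1$, together with one residue modulo $M$. This gives at most $Mq^2$ colours on $Mq^2$ points, and (\ref{eqn:cs}) splits each colour class into partial parallel classes. Corollary \ref{cor:transfer} extends the construction to all $k$-sets, with the following result.

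\begin{cor}
If $k\geq3$ and $n\geq(k/\eps)^C$, then the $k$-subsets of an $n$-set can be partitioned into at most $(1+\eps)(n-k+1)$ $(k-1)$-packings, which split further into a total of at most $(1+\eps)\binom{n-1}{k-1}$ partial parallel classes.
\end{cor}

The second example shows what a single round of the game achieves. By Lemma \ref{lem:game}(3), $v(1)\geq e^{-r}r^r/r!$. Corollaries \ref{cor:packing} and \ref{cor:transfer} therefore give, for all $t<k$ and $n\geq(k/\eps)^C$,
\[
\chi(n,k,t)\leq(1+\eps)\,\frac{e^r\,r!}{r^r}\binom{n-t}{k-t}.
\]
For $r=10$ we have $e^rr!/r^r=7.99\ldots$, whereas the corresponding factor in Theorem \ref{thm:known}(3) is $10!=3628800$. Further rounds bring the factor down to $1+o(1)$ whenever $k=n^{o(1)}$.

\end{document}
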